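\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\osc}{\operatorname{osc}}\newcommand{\arcosh}{\operatorname{arcosh}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\itshape}{\par\medskip}
\newcommand{\pf}[1]{\par\smallskip\noindent{\bf #1.}\ }
\begin{document}
\title{Anomalous diffusion of quasi-periodic random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the speed of recurrent random walks in quasi-periodic environments of bounded variation. If the environment has a jump, then for typical frequencies the displacement is $t^{(c+o(1))/\log\log t}$, with $c$ explicit. For badly approximable frequencies we give a necessary and sufficient condition for the central limit theorem, and for quadratic frequencies we compute the diffusion exponent of rational step environments. We also answer a question of Czudek and Dolgopyat on rates of mixing.
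\end{abstract}
\maketitle

\section*{\S0 Introduction}

A {\it quasi-periodic environment} consists of an irrational $\alpha\in(0,1)$ and a function $f$ on $\T:=\R/\Z$. For $x\in\T$, the {\it quasi-periodic random walk} is the nearest neighbour chain on $\Z$ with $X_0=0$ and
$$\PP_x(X_{t+1}=n+1\mid X_t=n)=\mathfrak p(x+n\alpha),\qquad \mathfrak p:=\frac1{1+e^{f}}.$$
We always assume that $f$ is real, right continuous, of total variation $L<\infty$, and that $\int_\T f=0$, which is the condition for recurrence. The {\it potential} is the cocycle $(f_n(x):n\in\Z)$ given by $f_0=0$ and $f_{n+1}(x)-f_n(x)=f(x+n\alpha)$.

For smooth $f$ and Diophantine $\alpha$, the equation $f(x)=g(x+\alpha)-g(x)$ has a bounded solution, and the walk obeys the central limit theorem (Sinai \cite{S2}, Alili \cite{Al}). This mechanism can fail because $\alpha$ is Liouville or because $f$ is rough. In the first case, Dolgopyat, Fayad and Saprykina \cite{DFS} showed that a generic smooth walk obeys no limit theorem. In the second, stationary measures were studied in \cite{CG}, but we know of no theorem giving the speed of the walk, even for $f=1_{[0,\frac12)}-1_{[\frac12,1)}$.

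There is a prediction from physics. The Harris--Luck type criterion of Igl\'oi, Turban and Rieger \cite{ITR} says that a potential with logarithmic fluctuations (wandering exponent zero) gives $\EE X_t^2\approx t^\psi$, where $\psi<1$ varies continuously with the strength of the environment. They computed $\psi$ for the period-doubling, paper-folding and hierarchical sequences. We determine what happens for rotations.

\subsection*{The barrier constant}
For $q\ge1$ put
$$F_q(y):=\sum_{j=0}^{q-1}f\Big(\frac{y+j}q\Big),\quad G_q(y):=\int_0^yF_q,\quad w(q):=\max G_q-\min G_q,$$
and, with $\phi$ denoting Euler's function,
$$\Lambda:=\lim_{N\to\infty}\frac2N\sum_{q\le N}\frac{\phi(q)}q\,w(q).$$
The limit exists, and is positive when $f$ has a jump (\S3). For example, if $f=\beta(1_{[0,\frac12)}-1_{[\frac12,1)})$, then $F_q=f$ for odd $q$ and $F_q=0$ for even $q$, so $\Lambda=4|\beta|/\pi^2$.

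Write $X^*_t:=\max_{s\le t}|X_s|$ and $\tau(N):=\min\{t:|X_t|=N\}$.

\begin{stmt}{Theorem 1:\ \ Typical frequencies}
Suppose that $f$ has at least one jump.

{\rm(i)} For a.e.\ $\alpha$ and every $x$, $\PP_x$-almost surely,
$$\limsup_{t\to\infty}\frac{\log X_t^*\cdot\log\log t}{\log t}=\frac1\Lambda .$$

{\rm(ii)} Let $h>0$ with $h(u)/u$ nondecreasing. For a.e.\ $\alpha$ and every $x$, $\PP_x$-almost surely,
$$\liminf_{t\to\infty}\frac{h(\log X^*_t)}{\log t}=\begin{cases}0&\text{if }\int^\infty du/h(u)=\infty,\\ \infty&\text{otherwise.}\end{cases}$$

{\rm(iii)} If $x$ is fixed and $\alpha$ is uniformly distributed, then
$$\frac{\log|X_t|\cdot\log\log t}{\log t}\xrightarrow[t\to\infty]{}\frac1\Lambda\quad\text{in probability.}$$
\end{stmt}

So the walk is slower than every power of $t$, although its potential is $n^{o(1)}$. It is much faster than the $(\log t)^2$ of an independent environment \cite{S1}. For $f(x)=\{x\}-\frac12$, the extreme values of the ergodic sums at $0$ were determined by Borda \cite{B2}.

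Recall that $\alpha$ is {\it badly approximable} if its partial quotients are bounded. Call $f$ a {\it rational step function} if it is a step function with rational discontinuities. Put
$$v(N):=\sum_{m\ne0}|\widehat f(m)|^2\min\Big(N,\frac1{\|m\alpha\|}\Big)^2 .$$

\begin{stmt}{Theorem 2:\ \ Criterion for diffusion}
Let $\alpha$ be badly approximable. There are $c,C>0$ so that, uniformly in $x$ and $N$,
$$N^2e^{cv(N)}\ll\EE_x\tau(N)\ll N^2e^{Cv(N)}.$$

{\rm(i)} If $\sum_{m\neq0}|\widehat f(m)|^2/\|m\alpha\|^2<\infty$, then for a.e.\ $x$, $X_t/\sqrt t$ converges in law to a nondegenerate normal variable. Otherwise $\EE_xX_t^2=o(t)$ for every $x$.

{\rm(ii)} Always $\EE_xX_t^2\gg t^\epsilon$ for some $\epsilon>0$. We have $\EE_xX^2_t\ll t^\psi$ for some $\psi<1$ if and only if $\liminf v(N)/\log N>0$. This holds for every nonzero rational step function.
\end{stmt}

The quantity $v(N)$ measures the variance of $f_n$ when $n<N$ is chosen at random. Compare \cite[\S4]{B1}.

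\begin{stmt}{Theorem 3:\ \ Diffusion exponents}
Let $\alpha$ be a quadratic irrational and $f$ a nonzero rational step function. For each $\beta\in\R$, the walk in the environment $(\alpha,\beta f)$ satisfies, uniformly in $x$,
$$\EE_xX_t^2\asymp t^{\psi(\beta)},\qquad \psi(\beta)=\frac{2\log\lambda(0)}{\log\lambda(\beta)+\log\lambda(-\beta)} .$$
Here $\lambda(\beta)$ is the Perron eigenvalue of a finite positive matrix whose entries are sums of exponentials in $\beta$. The function $\psi$ is real analytic and decreases strictly from $1$ to $0$ on $[0,\infty)$.
\end{stmt}

This proves the prediction of \cite{ITR} for these environments. For instance, $\alpha=(\sqrt2-1)/2$ and $f=1_{[0,\frac12)}-1_{[\frac12,1)}$ give
$$\psi(\beta)=\frac{\arcosh 3}{\arcosh(1+2\cosh\beta)}.$$

The last theorem concerns the chain $x+X_t\alpha$ on $\T$, with Markov operator $P$. For smooth $f$ it has a unique stationary probability $\nu$ (\cite{CG}). Put
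$$\mathrm{Cor}_t(\chi):=\int\chi\,P^t\chi\,d\nu-\Big(\int\chi\,d\nu\Big)^2 .$$
Czudek and Dolgopyat \cite{CD} proved that the chain is mixing. For Liouville $\alpha$ they excluded a polynomial rate from a set of starting points of positive Lebesgue measure. Since $\nu$ is generically singular, they left open whether the correlations with respect to $\nu$ decay polynomially.

\begin{stmt}{Theorem 4:\ \ Slow mixing}
Let $\alpha$ be Liouville. For a residual set of $f\in C^\infty(\T)$ of mean zero, there is $\chi\in C^\infty(\T)$ with
$\limsup_{t\to\infty}(\log t)^\epsilon|\mathrm{Cor}_t(\chi)|=\infty$ for every $\epsilon>0$.
\end{stmt}

\subsection*{Notations}
We write $a\ll b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\ll b\ll a$. Constants $c,C>0$ may change from line to line. Also $\|y\|$ is the distance from $y$ to $\Z$, $e(y):=e^{2\pi iy}$, and $\osc:=\max-\min$.

\subsection*{Outline of the paper}
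In \S1 the walk is reduced to the generating functions $\sum_{n<N}e^{\pm f_n}$ of the potential. In \S2 we estimate these for every irrational $\alpha$, and in \S3 we deduce theorem 1. Finer estimates give theorems 2 and 3 in \S4 and \S5. Theorem 4 is proved in \S6.

\section*{\S1 Exit times}

In \S1 and \S2, $\alpha$ is any irrational and all constants depend only on $L$.

\subsection*{Continued fractions}
Let $\alpha=[0;a_1,a_2,\dots]$ have convergents $p_k/q_k$, and put $\theta_k:=q_k\alpha-p_k$. The sign of $\theta_k$ is $(-1)^k$, and (see \cite{Kh})
\begin{equation}\tag{1.1}
a_{k+1}<\frac1{q_k|\theta_k|}<a_{k+1}+2,\quad a_{k+1}|\theta_k|=|\theta_{k-1}|-|\theta_{k+1}|,\quad q_{k+2}\ge2q_k .
\end{equation}

\begin{stmt}{Denjoy--Koksma inequality (\cite{He})}
$|f_{q_k}(x)|\le L$ for all $x$ and $k$.
\end{stmt}

We also have the distortion bound
\begin{equation}\tag{1.2}
|f_n(x)-f_n(y)|\le(2+q_k|x-y|)L\qquad(0\le n\le q_k).
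\end{equation}
Indeed, for $0\le j<q_k$ the number $j\alpha-jp_k/q_k$ lies between $0$ and $\theta_k$. So the arcs $[x,y]+j\alpha$ lie in translates, by distinct multiples of $1/q_k$, of one interval of length $|x-y|+1/q_k$.

\subsection*{Time scales}
Define
$$W_N(x):=\sum_{n=0}^{N-1}e^{f_n(x)}\cdot\sum_{n=0}^{N-1}e^{-f_n(x)},\qquad T_k:=W_{q_k}(0).$$
Fix $x$ and write $V(n):=f_n(x)$. The walk is that of the network in which the edge $\{n-1,n\}$ has resistance $e^{V(n)}$. It is reversible for
$$\omega(n):=e^{-V(n)}+e^{-V(n+1)}\asymp e^{-V(n)}.$$
For an interval $I\subset\Z$ let $R(I):=\sum_{n\in I}e^{V(n)}$.

Suppose that $I$ and $J$ have at least $q=q_k$ sites each and lie in a common interval of length $5q$. Then
\begin{equation}\tag{1.3}
R(I)\asymp R(J),\qquad\omega(I)\asymp\omega(J),\qquad R(I)\,\omega(I)\asymp W_q(x)\asymp T_k .
\end{equation}
The first two relations follow from the Denjoy--Koksma inequality, by comparing sites which are congruent mod $q$. They give $W_q(y)\asymp W_q(y+n\alpha)$ for every $y$ and $0\le n<q$. One of these points $y+n\alpha$ is within $2/q$ of $0$, so (1.2) gives the rest.

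By (1.3) and $q_{k+2}\ge2q_k$,
\begin{equation}\tag{1.4}
\omega([-q_{k+2},q_{k+2}])\ge(1+c)\,\omega([-q_k,q_k]),\qquad T_{k+2}\ge(1+c)T_k .
\end{equation}

\begin{stmt}{Exit lemma}
For all $x$, $k$, $t$ and $j\ge1$:

{\rm(a)} $\PP_x(\tau(2jq_k)\le t)\le(Ct/T_k)^j$;

{\rm(b)} $\EE_x\tau(q_k)\le CT_k$;

{\rm(c)} $\PP_x(|X_t|\le q_{k-j})\le Ce^{-cj}$ if $t\ge T_k$ and $j\le k$.
\end{stmt}

The arguments are standard for networks. That for (c) is as in \cite{BCK}. Write $q=q_k$ and $I=[-q,q]$, and let $\PP^{n}$ be the law of the walk started at $n$.

\pf{Proof of (a)}
Let $u(n):=R((q,n])$, which is $0$ for $n\le q$. This function is harmonic except at $q$, where its mean increment is $1/\omega(q)$. Let $\sigma$ be the hitting time of $2q$. For $n\le q$, optional stopping gives
$$R((q,2q])\,\PP^n(\sigma\le t)\le\frac1{\omega(q)}\sum_{s<t}\PP^n(X_s=q).$$
Multiply by $\omega(n)$ and sum over $0\le n\le q$. Since $\omega$ is invariant, the right side sums to at most $t$. Also $\PP^0(\sigma\le t)\le\PP^n(\sigma\le t)$ for these $n$. By (1.3), $\PP^0(\sigma\le t)\ll t/T_k$.

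This is uniform in $x$, so the strong Markov property bounds the probability of reaching $2jq$ by time $t$ by $(Ct/T_k)^j$. The negative direction is treated in the same way.

\pf{Proof of (b)}
The expected number of visits to $n$ before $\tau(q)$ is at most $\omega(n)$ times the effective resistance from $n$ to $\{\pm q\}$. So $\EE_x\tau(q)\le\omega(I)R(I)\ll T_k$.

\pf{Proof of (c)}
Let $g_s(n,m):=\PP^n(X_s=m)/\omega(m)$. Fix $n\in I$ and an even $s$, and put $u:=g_s(n,\cdot)+g_{s+1}(n,\cdot)$. For a spectral measure $\rho$ on $[-1,1]$ we have $g_s(n,n)=u(n)=\int z^s(1+z)\,d\rho$, and the Dirichlet energy of $u$ is
$$\int z^{2s}(1+z)^2(1-z)\,d\rho\le\frac{2u(n)}{s+2}.$$
As $\sum u\,\omega=2$, some $m\in I$ has $u(m)\le2/\omega(I)$. By Cauchy--Schwarz, $(u(n)-u(m))^2\le 2R(I)u(n)/(s+2)$. Hence
$$g_s(n,n)\le\frac4{\omega(I)}+\frac{8R(I)}{s+2}\ll\frac1{\omega(I)}\qquad(s\ge T_k-1).$$
Now $g_t(0,n)^2\le g_{2\lfloor t/2\rfloor}(0,0)\,g_{2\lceil t/2\rceil}(n,n)$. So $\PP_x(X_t=n)\ll\omega(n)/\omega(I)$ on $I$, and (1.4) gives (c). \qed

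\section*{\S2 The height of the barriers}

\begin{stmt}{Barrier proposition}
Let $H_k:=\sum_{j<k}a_{j+1}w(q_j)$. Then
$$H_k-Ck\le\log T_k\le H_k+Ck+2\log q_k .$$
\end{stmt}

We first compute the potential along one level of the continued fraction. For related uses of a large partial quotient, see \cite{DS} and \cite{FH}.

Note that $F_q$ has period $1$, mean zero and variation at most $L$. So $G_q$ is $1$-periodic and $L$-Lipschitz, and $w(q)\le L/2$.

\begin{stmt}{Block lemma}
Let $q=q_j$, $\theta=\theta_j$ and $0\le b\le a_{j+1}$. For every $y$,
$$\Big|f_{bq}(y)-\frac{G_q(qy+bq\theta)-G_q(qy)}{q\theta}\Big|\le8L .$$
\end{stmt}

\pf{Proof}
For $0\le n<q$ put $z_n:=y+n\alpha$ and $z'_n:=y+np_j/q$. Let $L_n$ be the variation of $f$ on $[z'_n-\frac2q,z'_n+\frac2q]\subset\R$, so that $\sum_nL_n=4L$. We have $|z_n-z_n'|\le|\theta|<1/q$ and $b|\theta|<1/q$. Therefore each of
$$\sum_{i<b}f(z_n+i\theta),\qquad\frac1\theta\int_{z_n}^{z_n+b\theta}f,\qquad\frac1\theta\int_{z'_n}^{z'_n+b\theta}f$$
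differs from the next by at most $L_n$. The first difference is the error in a Riemann sum. The second is $\theta^{-1}\int_{z_n'}^{z_n}(f(z+b\theta)-f(z))\,dz$.

Sum over $n$. The first quantity gives $f_{bq}(y)$, and the third gives $\theta^{-1}\int_y^{y+b\theta}F_q(qz)\,dz$. \qed

\pf{Proof of the barrier proposition}
Let $n=\sum_{j<k}b_jq_j$ with $0\le b_j\le a_{j+1}$. Then $f_n(0)=\sum_{j<k}f_{b_jq_j}(y_j)$, where $y_j:=\sum_{j<i<k}b_i\theta_i$. By (1.1), $|y_j|\le2|\theta_j|$. Replacing $y_j$ by $0$ changes the main term in the block lemma by at most $4L$. Thus
$$f_n(0)=\sum_{j<k}U_j(b_j)+O(k),\qquad U_j(b):=\frac{G_{q_j}(bq_j\theta_j)}{q_j\theta_j}.$$
The points $bq_j\theta_j$ with $0\le b<a_{j+1}$ leave no gap longer than $3/a_{j+1}$ in $\T$. So $\osc U_j=a_{j+1}w(q_j)+O(1)$, whether or not $b=a_{j+1}$ is allowed.

Every $0\le n<q_k$ has an expansion as above, by the greedy algorithm. Conversely, every choice of digits $b_j<a_{j+1}$ gives $n<q_k$. Hence
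$$D:=\osc_{0\le n<q_k}f_n(0)=H_k+O(k).$$
Finally, $e^D\le T_k\le q_k^2e^D$. \qed

\section*{\S3 Metric theory and theorem 1}

\begin{stmt}{Mean value lemma}
The limit defining $\Lambda$ exists, and $\Lambda>0$ if $f$ has a jump.
\end{stmt}

\pf{Proof}
Let $\mu:=df$. Up to an additive constant,
$$G_q(y)=-\sum_{\ell\ne0}\frac{\widehat\mu(\ell q)}{4\pi^2\ell^2}\,e(\ell y).$$
By Wiener's theorem, deleting the continuous part of $\mu$ changes $w$ by a sequence whose modulus has Ces\`aro mean zero. Keeping only finitely many atoms $z_1,\dots,z_r$ then causes a uniformly small error, and leaves a continuous function of $(qz_1,\dots,qz_r)\in\T^r$. So $w$ is a limit in mean of trigonometric polynomials in $q$.

The same is true of $\phi(q)/q=\prod_{p\mid q}(1-1/p)$, as one sees by discarding the large primes. Both sequences are bounded, so their product has a mean.

Next, $w(q)\ge|\widehat\mu(q)|/4\pi^2$, and the mean of $|\widehat\mu(q)|^2$ is the sum of the squares of the jumps. If there is a jump, $w$ is therefore bounded below on a set of positive lower density. Since $\log(q/\phi(q))$ has bounded averages, the upper density of $\{q:\phi(q)/q<\eta\}$ tends to $0$ with $\eta$. So $\Lambda>0$. \qed

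\subsection*{Metric results}
From now on in this section $f$ has a jump and $\alpha$ is uniform on $(0,1)$. We use three known facts, each valid for a.e.\ $\alpha$.

$\bullet$ (L\'evy; see \cite{Kh}) $\log q_k\sim\gamma k$, where $\gamma:=\pi^2/(12\log2)$.

$\bullet$ (\cite{DV}) $\sum_{j\le k}a_j\le\max_{j\le k}a_j+O(k\log k)$.

$\bullet$ (\cite{ABH}) Let $0\le\eta(q)\le\frac12$ be given, with $S_N:=\sum_{q\le N}2\phi(q)\eta(q)/q\to\infty$. The number of reduced fractions $p/q$ with $q\le N$ and $|\alpha-p/q|\le\eta(q)/q$ is asymptotic to $S_N$.

\begin{stmt}{Growth lemma}
{\rm(a)} $\log T_k/(k\log k)\to\Lambda\gamma$ in measure, and its lower limit is $\Lambda\gamma$ a.e.

{\rm(b)} Let $h$ be as in theorem 1. For a.e.\ $\alpha$ and all $M>0$,
$\limsup_k\log T_k/h(Mk)$ is $\infty$ if $\int^\infty du/h=\infty$, and is $0$ otherwise.
\end{stmt}

\pf{Proof}
Let $\mathcal F_j:=\sigma(a_1,\dots,a_j)$ and
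$$\xi_j:=a_{j+1}w(q_j),\qquad Y_j:=\frac{w(q_j)}{q_j|\theta_j|},\qquad z_j:=\Big(1+\frac{q_{j-1}}{q_j}\Big)w(q_j).$$
Given $\mathcal F_j$, $|\theta_j|$ is uniform on $(0,1/(q_j+q_{j-1}))$. So $\PP(Y_j\ge u\mid\mathcal F_j)=z_j/u$ for $u\ge L$. By (1.1), $Y_j-L\le\xi_j\le Y_j$, whence
\begin{equation}\tag{3.1}
\frac{z_j}{u+L}\le\PP(\xi_j\ge u\mid\mathcal F_j)\le\frac{z_j}u\qquad(u\ge L).
\end{equation}
We claim that
\begin{equation}\tag{3.2}
Z_k:=\sum_{j<k}z_j\sim\Lambda\gamma k\quad\text{a.e.}
\end{equation}
Fix an integer $u\ge2L$ and let $N_k:=\#\{j<k:Y_j\ge u\}$. The event $\{Y_j\ge u\}$ lies between $\{\xi_j\ge u\}$ and $\{\xi_j\ge u-L\}$, which are in $\mathcal F_{j+1}$. By (3.1) and the strong law for martingales,
$$\frac{Z_k}{u+L}-o(k)\le N_k\le\frac{Z_k}{u-L}+o(k).$$
A reduced fraction with $|\alpha-p/q|<1/(2q^2)$ is a convergent. So, up to $O(1)$, $N_k$ counts the reduced fractions with $q\le q_k$ and $|\alpha-p/q|\le w(q)/(uq^2)$. By \cite{ABH} and partial summation, $N_k\sim\Lambda\log q_k/u$. Letting $u\to\infty$ gives (3.2).

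\pf{Proof of (a)}
Let $\xi'_j:=\min(\xi_j,j)$. By (3.1), for $j\ge1$,
$$\EE(\xi'_j\mid\mathcal F_j)=z_j\log j+O(1),\qquad\EE\,\xi_j'^2\ll j .$$
Since $\sum j/(j\log j)^2<\infty$, martingale convergence and Kronecker's lemma give, with (3.2),
$$\sum_{j<k}\xi'_j\sim\Lambda\gamma k\log k\quad\text{a.e.}$$
Outside a set of measure $O(1/\log k)$, all $\xi_j$ with $j<k$ are at most $k\log k$. Moreover
$$\sum_{j<k}\EE\big(\min(\xi_j,k\log k)-\xi_j'\big)\ll\sum_{j<k}\Big(1+\log\frac{k\log k}{j+1}\Big)\ll k\log\log k .$$
So $(H_k-\sum_{j<k}\xi_j')/(k\log k)$ is nonnegative and tends to $0$ in measure, hence a.e.\ along a subsequence. The barrier proposition gives (a).

\pf{Proof of (b)}
Suppose that the integral diverges. By (3.2) and partial summation, $\sum_jz_j/h(M(j+1))=\infty$. By (3.1) and the conditional Borel--Cantelli lemma, $\limsup\xi_{k-1}/h(Mk)=\infty$ a.e. This suffices, because $\log T_k\ge\xi_{k-1}-Ck$ and $h(Mk)\gg k$.

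Suppose that it converges. Then $u\log u=o(h(u))$, since $\int_{\sqrt u}^uds/h(s)\ge u\log u/(2h(u))$. By Borel--Cantelli, $\max_{j\le k}a_j=o(h(Mk))$ a.e. Now \cite{DV} and the barrier proposition give $\log T_k=o(h(Mk))$.

As $h$ is monotone, rational $M$ suffice in both cases. \qed

\pf{Proof of theorem 1}
Fix a typical $\alpha$ and any $x$. By the exit lemma and Borel--Cantelli, $\PP_x$-almost surely for all large $k$,
\begin{equation}\tag{3.3}
\tau(q_k)\le k^2T_k,\qquad\tau(q_{k+2})\ge\tau(2q_k)>T_k/k^2 .
\end{equation}
If $q_k\le N<q_{k+1}$ then $\log N\sim\gamma k$. So (3.3) and part (a) of the growth lemma give
$$\liminf_{N\to\infty}\frac{\log\tau(N)}{\log N\log\log N}=\Lambda .$$
The upper limit in (i) may be taken along $t=\tau(N)$, and (i) follows.

For (ii), take $t=\lfloor T_k/k^2\rfloor$. Then $\log X_t^*\le2\gamma k$ for large $k$, and part (b) gives the divergent case. On the other hand, if $q_{k-1}\le X_t^*<q_k$ with $k$ large, then $t\le k^2T_k$ and $\log X^*_t\ge\gamma k/2$. Part (b) now gives the convergent case.

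For (iii), let $k_\pm:=\lfloor(1\pm\epsilon)\log t/(\Lambda\gamma\log\log t)\rfloor$. By part (a), $T_{k_-}\le t$ and $T_{k_+}\ge t^{1+\epsilon/2}$ with probability tending to $1$. The constants in the exit lemma do not depend on $\alpha$. Hence, with $j:=\lfloor\sqrt{k_-}\rfloor$, the probability that $q_{k_--j}<|X_t|<2q_{k_+}$ tends to $1$. Since $\log q_k\sim\gamma k$ and $\epsilon$ is arbitrary, (iii) follows. \qed

\section*{\S4 Temporal means and theorem 2}

In this section $\alpha$ is badly approximable, and constants depend on $\alpha$ and $f$.

\subsection*{Displacement}
Now $q_{k+1}\asymp q_k$, so (1.3) gives $T_{k+1}\asymp T_k$. Let $k(t):=\max\{k:T_k\le t\}$. Then
\begin{equation}\tag{4.1}
\EE_x\tau(N)\asymp W_N(x)\asymp W_N(0),\qquad\EE_xX_t^2\asymp q_{k(t)}^2 .
\end{equation}
The first part follows from (1.3) and parts (a) and (b) of the exit lemma. In the second, the lower bound follows from (c) with a large fixed $j$. For the upper bound, (1.4) provides a fixed $i$ for which (a) reads $\PP_x(|X_t|\ge2jq_{k(t)+i})\le2^{-j}$.

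\subsection*{Temporal means}
Define
$$A_i(y):=2^{-i}\sum_{n<2^i}f_n(y),\qquad\kappa_i(y):=2^{-i}\sum_{n<2^i}e(ny),\qquad c_m:=\frac{\widehat f(m)}{e(m\alpha)-1},$$
$$u_i:=\sum_{m\ne0}|c_m|^2\big(1-|\kappa_i(m\alpha)|^2\big).$$

\begin{stmt}{Temporal mean lemma}
{\rm(a)} $|f_n(y)+A_i(y+n\alpha)-A_i(y)|\ll1$ for $0\le n\le2^i$.

{\rm(b)} $\|A_i-A_j\|_{L^2(\T)}^2\asymp u_j-u_i$ for $i<j$, and $u_i\asymp v(2^i)$ for $i\ge1$.

{\rm(c)} $u_{i+1}-u_i\ll1$.
\end{stmt}

\pf{Proof}
The expression in (a) is $2^{-i}\sum_{l<2^i}\sum_{l'<n}f(y+(l+l')\alpha)$. Let $q_k\le2^i<q_{k+1}$. Cut both ranges greedily into intervals of lengths $q_a$ with $a\le k$. Each length is used boundedly often. By the Denjoy--Koksma inequality, a pair of intervals of lengths $q_a,q_b$ contributes at most $L\min(q_a,q_b)$ to the double sum. Since $\sum_{a,b\le k}\min(q_a,q_b)\ll q_k$, (a) follows.

For (b), note that $\widehat A_i(m)=c_m(\kappa_i(m\alpha)-1)$. Also $\kappa_j(m\alpha)=\kappa_i(m\alpha)\kappa$, where $\kappa:=\frac1n\sum_{l<n}e(l\eta)$, $n:=2^{j-i}$ and $\eta:=2^im\alpha$. For $n\ge2$,
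$$|1-\kappa|^2\asymp1-|\kappa|^2\asymp\min(1,n\|\eta\|)^2 .$$
(For the lower bound on $|1-\kappa|$, use $|\mathrm{Im}\,\kappa|$ if $n\|\eta\|\le\frac14$, and $1-|\kappa|$ otherwise.) Parseval's identity gives (b).

Finally, $A_{i+1}-A_i$ is half the expression in (a) with $n=2^i$. This gives (c). \qed

\subsection*{The temporal martingale}
Give $\{0,\dots,2^K-1\}$ the uniform probability, with expectation $E$. An {\it $i$-block} is a dyadic interval of length $2^i$. Let $V_i(n)$ be the average of $l\mapsto f_l(0)$ over the $i$-block containing $n$. Then $V_K,V_{K-1},\dots,V_0$ is a martingale, and
\begin{equation}\tag{4.2}
4^{-K}W_{2^K}(0)=E(e^{V_0-V_K})\,E(e^{V_K-V_0}).
\end{equation}
By (a), the increments of this martingale are bounded by a constant $D$, and $V_i(n)=f_n(0)+A_i(n\alpha)+O(1)$. So
$$V_i(n)-V_j(n)=(A_i-A_j)(n\alpha)+O(1).$$

Let $i<j$ and let $B$ be a $j$-block. The points $n\alpha$, $n\in B$, cut $\T$ into arcs of length $\asymp2^{-j}$. By (1.2), $A_i-A_j$ varies by $O(1)$ on each closed arc. Compare its value at the left endpoint with the infimum and supremum of its modulus on the arc. Using (b), and enlarging $D$, we get
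\begin{align}
E\big((|V_i-V_j|-D)_+^2\mid B\big)&\ll u_j-u_i,\tag{4.3}\\
E\big((|V_i-V_j|+D)^2\mid B\big)&\gg u_j-u_i.\tag{4.4}
\end{align}

\begin{stmt}{Exponential moment lemma}
For $i<j$ and every $j$-block $B$,
$$E(e^{|V_i-V_j|}\mid B)\le e^{C(1+u_j-u_i)}.$$
Moreover $E(e^{\pm(V_0-V_K)})\gg e^{cu_K}$.
\end{stmt}

\pf{Proof of the upper bound}
We use the stopping argument of John and Nirenberg \cite{JN}. Suppose first that $u_j-u_i\le\delta$. Let $i\le l\le j$ and let $B'$ be an $l$-block. By (4.3), on $B'$ the function $V_i-V_l$ is the sum of a function bounded by $D$ and a function of mean square $O(\delta)$. By Doob's inequality, the conditional probability on $B'$ that $\max_{i\le s\le l}|V_s-V_l|>D+1$ is at most $C\delta$.

Stop the martingale each time it has moved by more than $D+1$ since the previous stop. Each such move is at most $2D+1$. So the conditional probability on $B$ that $|V_i-V_j|>n(2D+1)$ is at most $(C\delta)^n$. Fix $\delta$ with $C\delta e^{2D+1}\le\frac12$. Then $E(e^{|V_i-V_j|}\mid B)\ll1$.

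The same bound holds when $j=i+1$. A general range $[i,j]$ splits into $O(1+u_j-u_i)$ ranges of these two kinds. Successive conditioning gives the upper bound.

\pf{Proof of the lower bound}
By (4.4), there is $b\ge1$ so that $u_j-u_i\ge b$ implies $E(Y^2\mid B)\ge1$, where $Y:=V_i-V_j$. By (c), $[0,K]$ contains at least $cu_K-1$ non-overlapping ranges $[i,j]$ with $b\le u_j-u_i\le b+C$.

For such a range, the upper bound gives a constant $M$ with $E(Y^21_{|Y|\le M}\mid B)\ge\frac12$. We have $E(Y\mid B)=0$ and $e^y\ge1+y+\frac12y^2e^{-|y|}$. Hence
$$E(e^{\pm Y}\mid B)\ge1+\tfrac14e^{-M}.$$
The remaining steps contribute factors at least $1$, by Jensen's inequality. Condition successively. \qed

\pf{Proof of theorem 2}
We have $v(N)\le v(2N)\le4v(N)$. So (4.1), (4.2) and the last two lemmas give the estimate for $\EE_x\tau(N)$. Equivalently,
\begin{equation}\tag{4.5}
e^{cv(q_k)}\ll T_k/q_k^2\ll e^{Cv(q_k)} .
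\end{equation}

(i) The series converges exactly when $v$ is bounded. If $v$ is unbounded, (4.1) and (4.5) give $\EE_xX_t^2=o(t)$.

If $v$ is bounded, then $g:=\sum c_me(m\,\cdot)\in L^2$, and $f_n(x)=g(x+n\alpha)-g(x)$ for a.e.\ $x$ and all $n$. By the ergodic theorem, $W_N(x)/N^2\to\int e^g\int e^{-g}$ a.e. By (4.5), both integrals are finite. So the conductances $e^{-g(x+n\alpha)}$ are stationary and ergodic, and they and their reciprocals are integrable. For such conductances on $\Z$, in almost every environment $X_t/\sqrt t$ is asymptotically normal with positive variance (see \cite{Ko} and \cite[\S3]{Bi}).

(ii) By (c), $v(N)\ll\log 2N$. The first two assertions now follow from (4.1) and (4.5).

Let $f\ne0$ be a step function with discontinuities in $Q^{-1}\Z$. Then $|m\widehat f(m)|$, $m\ne0$, depends only on $m$ mod $Q$, and is nonzero on some residue class. As $q_k$ and $q_{k+1}$ are coprime, this class contains an integer $m=aq_k+bq_{k+1}$ with $1\le a,b\le Q$. We have $m\asymp q_k$ and $\|m\alpha\|\ll1/q_k$. So $m$ contributes $\gg1$ to $v(N)$ when $q_k\le N$. Each $m$ arises from boundedly many $k$, whence $v(N)\gg\log N$. \qed

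\section*{\S5 The quadratic case and theorem 3}

Let $\alpha$ be quadratic and let $f$ be constant on each interval $[\frac jQ,\frac{j+1}Q)$. Matrix recursions for the generating functions of $(f_n(0))$ were used, with imaginary exponent, in \cite{AK} and \cite[\S2]{ABC}. We need a recursion with real exponent and a fixed matrix, which we obtain by inducing.

\subsection*{Induced systems}
For even $k\ge2$ let $I_k:=[\theta_{k-1},\theta_k)$. The first return map $S_k$ of the rotation to $I_k$ adds $\theta_k$ on $[\theta_{k-1},0)$, with return time $q_k$. It adds $\theta_{k-1}$ on $[0,\theta_k)$, with return time $q_{k-1}$. Let $f^{(k)}$ be the sum of $f$ up to the first return.

The {\it $k$-foot} of $z\in\T$ is the first of $z,z-\alpha,z-2\alpha,\dots$ to lie in $I_k$. The $k$-feet of the points $j/Q$ cut $I_k$ into a partition $\mathcal P_k$ by half-open intervals. On each atom, the return time and all sums $f_n$ up to that time are constant.

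\begin{stmt}{Finiteness lemma}
After dividing the variable by $\theta_k$, there are only finitely many systems $(I_k,S_k,\mathcal P_k,f^{(k)})$.
\end{stmt}

\pf{Proof}
By Lagrange's theorem, $\theta_{k-1}/\theta_k$ takes finitely many values.

A cut point $\zeta\in I_k$ satisfies $Q\zeta\in-Qn\alpha+\Z$ with $0\le n<q_k$. So $Q\zeta=a\theta_k+b\theta_{k-1}$, where $a,b\in\Z$ and $aq_k+bq_{k-1}=-Qn$. This linear system has determinant $\pm1$, and $|\zeta|\ll1/q_k$. Hence $a$ and $b$ are bounded.

As noted in \cite[\S1]{ABC}, the values of the $f_{q_k}$ lie in a finite set. Indeed, by the Denjoy--Koksma inequality, the number of visits to $[\frac jQ,\frac{j+1}Q)$ in $q_k$ steps differs from $q_k/Q$ by an element of $Q^{-1}\Z\cap[-2,2]$. \qed

\subsection*{The transition matrix}
Choose even $k<l$ with the same rescaled system. By minimality, we may take $l$ so large that every first return orbit of $I_l$ meets every atom of $\mathcal P_k$.

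Put $\rho:=\theta_l/\theta_k$ and $k_n:=k+n(l-k)$. The ratio $\theta_{k-1}/\theta_k$ determines the later partial quotients, so $\rho^nI_k=I_{k_n}$. Inducing commutes with scaling. So $(S_{k_n},f^{(k_n)})$ is the copy of $(S_k,f^{(k)})$ scaled by $\rho^n$.

The $l$-foot of any endpoint of an atom of $\mathcal P_k$ is a cut point of $\mathcal P_l$. (For the endpoints of $I_k$ it is $0$.) Hence, for $J\in\mathcal P_k$, each image $S_k^i(\rho J)$ before the return to $I_l$ lies in a single atom of $\mathcal P_k$. Summing over these $i\ge0$, define the positive matrix
$$\Pi_{JJ'}(\beta):=\sum_{i:\ S_k^i(\rho J)\subset J'}\exp\Big(\beta\sum_{s<i}f^{(k)}\big(S_k^s(\rho J)\big)\Big)\qquad(J,J'\in\mathcal P_k).$$
Let $\lambda(\beta)$ be its Perron eigenvalue.

\pf{Proof of theorem 3}
For $y\in\rho^nJ$ let $Z_n(J):=\sum_{s<r}e^{\beta f_s(y)}$, where $r$ is the return time of $y$ to $I_{k_n}$. Cut a first return orbit of $I_{k_{n+1}}$ at its visits to $I_{k_n}$. This shows inductively that $Z_n(J)$ does not depend on $y$, and that $Z_{n+1}=\Pi(\beta)Z_n$. So $Z_n(J)\asymp\lambda(\beta)^n$.

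Take $J\subset[\theta_{k-1},0)$, so that $r=q_{k_n}$. By (1.3) for the environment $\beta f$,
$$q_{k_n}\asymp\lambda(0)^n,\qquad T_{k_n}\asymp(\lambda(\beta)\lambda(-\beta))^n .$$
Thus $T_j\asymp q_j^{2/\psi(\beta)}$ for all $j$, and (4.1) gives $\EE_xX_t^2\asymp t^{\psi(\beta)}$.

The eigenvalue $\lambda$ is simple, hence analytic in $\beta$. Also $\log\lambda=\lim\frac1n\log Z_n(J)$ is convex. So $1/\psi$ is even, convex and equal to $1$ at $0$. It exceeds $1$ elsewhere, by theorem 2(ii). It therefore increases strictly to $\infty$ on $[0,\infty)$. \qed

\subsection*{The example}
Let $2\alpha=\sqrt2-1$ and $f(x)=(-1)^{\lfloor2x\rfloor}$. The word $(\lfloor2(n+1)\alpha\rfloor-\lfloor2n\alpha\rfloor)_{n\ge1}$ is the limit of the words $s_0=0$, $s_1=01$, $s_{j+1}=s_js_js_{j-1}$. The number of ones in $s_j$ has the parity of $j$. By induction, $f_{|s_j|}(\alpha)$ is $1$ for even $j$ and $j+1$ for odd $j$.

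Put $z:=e^\beta$ and $Z_j^\pm:=\sum_{n=1}^{|s_j|}z^{\pm f_n(\alpha)}$. When $j$ increases by one, the vector
$$(a,\bar a,b,\bar b):=(Z^+_{2j},\,z^{2j}Z^-_{2j},\,Z^+_{2j-1},\,z^{2j}Z^-_{2j-1})$$
is transformed by
$$b'=(1+z)a+z^2b,\quad\bar b'=z(1+z)\bar a+\bar b,\quad a'=a+b'+\bar b',\quad\bar a'=z^2\bar a+b'+\bar b'.$$
The Perron eigenvalue is the larger root of $(\mu-1)(\mu-z^2)=(1+z)^2\mu$. So $\log(\mu/z)=\arcosh(1+2\cosh\beta)$. Since $W_{|s_{2j}|}(\alpha)\asymp(\mu/z)^{2j}$ and $|s_{2j}|\asymp e^{j\arcosh3}$, the formula in \S0 follows from (4.1).

\section*{\S6 Double wells and theorem 4}

Let $\alpha$ be Liouville. For $r\ge1$, let $\mathcal U_r$ be the set of smooth $f$ of mean zero for which there are a real $\chi\in C^\infty(\T)$ and $t\ge3$ with
$$|\mathrm{Cor}_t(\chi)|>r\|\chi\|^2_{C^r}(\log t)^{-1/r}.$$
By uniqueness, $\nu$ depends weakly continuously on $f$. So $\mathcal U_r$ is open.

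\begin{stmt}{Density lemma}
Each $\mathcal U_r$ is dense.
\end{stmt}

\pf{Proof}
It suffices to approximate $f^0:=g^0(\cdot+\alpha)-g^0$, where $g^0$ is a trigonometric polynomial, in $C^s$ for any integer $s>2r^2$. Let $q\to\infty$ through integers with $\|q\alpha\|\le q^{-3s}$, and put
$$g(x):=g^0(x)+q^s\cos4\pi qx,\qquad f:=g(\cdot+\alpha)-g,\qquad\chi(x):=\sin2\pi qx .$$
Then $\|f-f^0\|_{C^s}\to0$. By reversibility, $\nu$ has density proportional to
$$e^{-g(x)}+e^{-g(x+\alpha)}=e^{-q^s\cos4\pi qx}\big(e^{-g^0(x)}+e^{-g^0(x+\alpha)}+o(1)\big).$$
So $|\chi|\to1$ in $\nu$-probability. Translation by $1/(2q)$ reverses the sign of $\chi$ and multiplies the density by $1+o(1)$. So $\int\chi\,d\nu\to0$.

A step of the chain can change the sign of $\chi$ only if $qx$ is within $\|q\alpha\|$ of $\frac12\Z$. These $x$ have $\nu$-measure $O(e^{-q^s/2})$. Thus, with probability tending to $1$, the stationary chain keeps the sign of $\chi$ until $t:=\lfloor e^{q^s/4}\rfloor$. Hence $\mathrm{Cor}_t(\chi)\to1$, whereas $\|\chi\|_{C^r}^2(\log t)^{-1/r}\ll q^{2r-s/r}\to0$. \qed

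\pf{Proof of theorem 4}
Let $f\in\bigcap_r\mathcal U_r$, and suppose that no $\chi$ has the stated property. Then the closed sets
$$\{\chi:\ |\mathrm{Cor}_t(\chi)|\le n(\log t)^{-1/n}\ \text{for all }t\ge3\}\qquad(n\ge1)$$
cover $C^\infty(\T)$. By Baire's theorem one of them has an interior point. Each $\mathrm{Cor}_t$ is a quadratic form, so the parallelogram law gives $|\mathrm{Cor}_t(\chi)|\le C\|\chi\|^2_{C^m}(\log t)^{-1/n}$ for some $C,m,n$ and all $\chi$ and $t\ge3$. This contradicts $f\in\mathcal U_r$ for large $r$. \qed

\end{document}
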